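\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cross}{cr}

\title{Crossing Distance and Minimum Cuts:\\
A Short Proof that Optimal Stable Roommates\\ Is Fixed-Parameter Tractable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of the Stable Roommates Problem (SR) may have many stable matchings, and finding one of least total cost is NP-hard. Cheng and Rosenbaum recently showed that the problem can be solved in time $2^{O(k)}n^{O(1)}$ for instances with $2n$ agents and \emph{minimum crossing distance} $k$, a parameter that vanishes on Stable Marriage instances. Their proof analyzes the median semilattices of stable matchings and invokes the fixed-parameter algorithm for Almost 2-SAT.

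We give a short proof that needs neither ingredient. Beyond the classical theory of rotations, it relies only on the fact that minimum cuts can be computed in polynomial time. One elementary lemma is used first to find a partition of the rotation poset with few crossing edges, and then to find an optimal stable matching. The running time is $2^k n^{O(1)}$, and a symmetry of the poset lowers it to $2^{k/2}n^{O(1)}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

The Stable Marriage Problem (SM) and the Stable Roommates Problem (SR) both go back to Gale and Shapley~\cite{GS62}. An SR instance has $2n$ agents, each with a strict ranking of the others. A partition of the agents into pairs is a \emph{stable matching} if no two agents would both rather be together than with their partners. SM is the bipartite case, in which a stable matching always exists. An SR instance may have none, but Irving's algorithm~\cite{Irv85} detects this in polynomial time, so we consider only \emph{solvable} instances.

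The stable matchings of a solvable instance $I$ are encoded by a poset of polynomial size, the \emph{reduced rotation poset} $\mathcal R'(I)$~\cite{Gus88,GI89}, also known as the \emph{mirror poset} of $I$~\cite{CL11}. Its elements come in dual pairs. A subset is \emph{complete} if it contains exactly one element of each pair, and \emph{closed} if it contains the predecessors of all its elements. Stable matchings correspond to subsets with both properties.

In the \emph{optimal stable matching} problem, agent $a$ pays $C(a,b)$ when matched to $b$, and we seek a stable matching $\mu$ that minimizes $C(\mu)=\sum_a C(a,\mu(a))$, where $\mu(a)$ is the partner of $a$. For SM, one minimum cut solves the problem~\cite{ILG87}. For SR, it is NP-hard~\cite{Fed92}. To interpolate between these results, Cheng and Rosenbaum~\cite{CR26} defined the \emph{minimum crossing distance} of $I$: the least number of edges of the Hasse diagram of $\mathcal R'(I)$ that join a complete closed subset to its complement. Their main theorem gives an algorithm with running time $2^{O(k)}n^{O(1)}$ when this distance is $k$.

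Their proof, the only earlier one we know of, has three parts. They express costs in terms of rotations by determining how adjacent stable matchings differ and following a shortest path in the median graph of stable matchings. They find a complete closed subset with $k$ crossing edges by a reduction to Almost 2-SAT, which they solve with the algorithm of Razgon and O'Sullivan~\cite{RO09}. Finally, they root the median graph at this subset, describe the maximal elements of the resulting median semilattice, and optimize over the distributive lattice below each one.

\paragraph{Our Contributions}
We prove the theorem of Cheng and Rosenbaum directly. The simplification comes from working with \emph{all} complete subsets, closed or not. These form a Boolean cube with one coordinate for each dual pair, so there is no structure to analyze. Closedness enters only in the last step, as a penalty. The penalty equals the number of crossing edges plus a linear function, so minimizing crossings and minimizing cost become two cases of one problem. We also replace the first part of their proof by a telescoping sum (Lemma~\ref{lem:cost}).

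\paragraph{Our algorithm}
Given any complete subset with $j$ crossing edges, we can minimize ``crossing edges plus a linear function'' over all complete subsets by guessing $j$ bits and computing one minimum cut for each guess (Lemma~\ref{lem:key}). To obtain a subset with few crossing edges, we insert the edges of the Hasse diagram one at a time and use this lemma to minimize the crossings after each insertion (Lemma~\ref{lem:start}). One more use of the lemma yields an optimal stable matching.

\begin{theorem}[cf.\ {\cite[Theorem 1.1]{CR26}}]\label{thm:main}
Given a solvable SR instance $I$ with $2n$ agents and a cost function $C$, one can compute an optimal stable matching in time $2^k n^{O(1)}$, where $k$ is the minimum crossing distance of $I$.
\end{theorem}

The algorithm is deterministic and is not told $k$. The costs are arbitrary and need not agree with the preferences. We count an arithmetic operation on costs as one step. For rational costs written in binary, the running time gains a factor polynomial in their length.

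Section~\ref{sec:SR} recalls the classical facts about rotations and transfers the costs to the poset. Section~\ref{sec:cuts} proves the main lemma, and Section~\ref{sec:crossing} deduces Theorem~\ref{thm:main}. No result of~\cite{CR26} is used.

\paragraph{Further Related Work}
The techniques we combine are known. Weights on rotations were used by Irving, Leather and Gusfield~\cite{ILG87} for SM, and Gusfield and Pitt~\cite{GP92} formulated the SR problem as minimum cost 2-SAT. Lemma~\ref{lem:cost} is a version of that reduction. Minimizing quadratic Boolean functions by minimum cuts is classical~\cite{PR75}, as is complementing variables to correct the signs of the quadratic terms~\cite{HS86}. Cut problems in which the edges of the wrong sign are covered by few vertices were studied by McCormick, Rao and Rinaldi~\cite{MRR03}.

Inserting edges one at a time is \emph{iterative compression}, a method due to Reed, Smith and Vetta~\cite{RSV04}. The closest precedents for our argument are the algorithm of Guo et al.~\cite{GGHNW06} for Edge Bipartization and its extension to signed graphs by H\"uffner, Betzler and Niedermeier~\cite{HBN10}. Without the linear term, Lemmas~\ref{lem:key} and~\ref{lem:start} are essentially their algorithm. What we add is the observation that this algorithm suffices in place of Almost 2-SAT, because the reference subset need not be closed, and that its compression step, with a linear term, already solves the matching problem.

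\section{SR and the Cost of a Stable Matching}\label{sec:SR}

Let $I$ be a solvable SR instance. Irving's algorithm maintains a \emph{table} $T$ of shortened preference lists. We write $f_T(a)$ for the first entry on the list of $a$. Phase~1 produces a table $T_0$ that depends only on $I$. Phase~2 repeatedly chooses an \emph{exposed rotation}, that is, a cyclic sequence
\[
\rho=(a_0,b_0),(a_1,b_1),\dots,(a_{r-1},b_{r-1})
\]
in which $b_i$ and $b_{i+1}$ are the first two entries on the list of $a_i$ (subscripts are modulo $r$). It \emph{eliminates} $\rho$ by deleting every pair $\{b_i,z\}$ such that $b_i$ prefers $a_{i-1}$ to $z$. When each list has a single entry, the algorithm outputs the stable matching $a\mapsto f_T(a)$.

The \emph{rotations of $I$} are those eliminated in some execution. A rotation $\rho$ is \emph{non-singular} if its \emph{dual} $\overline\rho=(b_1,a_0),(b_2,a_1),\dots,(b_0,a_{r-1})$ is also a rotation of $I$, and \emph{singular} otherwise. The set $P$ of non-singular rotations is partitioned into dual pairs. The poset $\mathcal R'(I)$ orders $P$ by setting $\sigma<\rho$ if every execution that eliminates $\rho$ eliminates $\sigma$ first. The following theorem collects all that we need about SR.

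\begin{theorem}[\cite{Gus88,GI89}]\label{thm:classical}
Let $I$ be a solvable SR instance with $2n$ agents.
\begin{enumerate}
\item[(i)] Eliminating $\rho$ changes the first entry of each $a_i$ from $b_i$ to $b_{i+1}$, and changes the first entry of no other agent \cite[Lemma 4.2.7]{GI89}.
\item[(ii)] There is a bijection $S\mapsto\mu_S$ from the complete closed subsets of $\mathcal R'(I)$ to the stable matchings of $I$. The matching $\mu_S$ is the output of an execution that eliminates exactly the singular rotations and the rotations in $S$, once each \cite[Theorems 5.1 and 5.2]{Gus88}.
\item[(iii)] There are $O(n^2)$ rotations. The table $T_0$, all the rotations, and the poset $\mathcal R'(I)$ can be computed in polynomial time \cite[Sections 4.2 and 4.4.1]{GI89}.
\end{enumerate}
\end{theorem}

Give the rotation $\rho$ the \emph{weight}
\[
w(\rho)=\sum_{i=0}^{r-1}\bigl(C(a_i,b_{i+1})-C(a_i,b_i)\bigr),
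\]
and let $w(S)=\sum_{\rho\in S}w(\rho)$ for a set $S$ of rotations. Let $Z$ be the set of singular rotations.

\begin{lemma}\label{lem:cost}
Every complete closed subset $S$ satisfies
\begin{equation}\label{eq:cost}
C(\mu_S)=\sum_a C(a,f_{T_0}(a))+w(Z)+w(S).
\end{equation}
Moreover, $\mu_S$ can be computed from $S$ in polynomial time.
\end{lemma}

\begin{proof}
Follow the sum $\sum_a C(a,f_T(a))$ through the execution in Theorem~\ref{thm:classical}(ii). By part~(i), eliminating $\rho$ adds $w(\rho)$ to it, and its final value is $C(\mu_S)$. This proves~\eqref{eq:cost} for every function $C$. To test whether $\mu_S(a)=b$, evaluate the right side of~\eqref{eq:cost} for the function that is $1$ at $(a,b)$ and $0$ elsewhere.
\end{proof}

Only the last term of~\eqref{eq:cost} depends on $S$. Our task is therefore to find a complete closed subset of least weight.

\section{Complete Subsets and Minimum Cuts}\label{sec:cuts}

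Let $E$ be the edge set of the Hasse diagram of $\mathcal R'(I)$, with each edge written as $(\sigma,\rho)$ where $\sigma<\rho$, and let $m=|E|$. We identify a subset $S\subseteq P$ with its indicator, so that $S(\rho)$ is $1$ if $\rho\in S$ and $0$ otherwise. A function of $S$ is \emph{affine} if it has the form $c+\sum_{\rho\in P}c_\rho S(\rho)$.

\begin{definition}
An edge \emph{crosses} $S$ if exactly one of its ends lies in $S$. For $F\subseteq E$, the number of edges of $F$ that cross $S$ is
\[
\cross_F(S)=\sum_{(\sigma,\rho)\in F}|S(\rho)-S(\sigma)|.
\]
The \emph{minimum crossing distance}~\cite{CR26} of $I$ is $k=\min\{\cross_E(S): S\text{ is complete and closed}\}$.
\end{definition}

We use minimum cuts in the following standard form~\cite{PR75}.

\begin{fact}\label{fact:cut}
Let $g$ be a function of $0/1$ variables $x_v$, given as a sum of terms $|x_u-x_v|$ plus an affine function $c+\sum_v c_vx_v$. Then one minimum cut computation finds a minimizer of $g$.
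\end{fact}

\begin{proof}
Take a vertex for each variable, and an undirected edge $uv$ of capacity $1$ for each term $|x_u-x_v|$. Add vertices $s$ and $t$. Join $v$ to $t$ if $c_v>0$ and to $s$ if $c_v<0$, with capacity $|c_v|$. The cut with source side $\{s\}\cup\{v:x_v=1\}$ has capacity $g(x)$ plus a constant.
\end{proof}

The next lemma is our only algorithmic tool. None of the subsets in it is required to be closed.

\begin{lemma}\label{lem:key}
Given $F\subseteq E$, an affine function $\ell$, and a complete subset $W$, one can minimize $\cross_F(S)+\ell(S)$ over all complete subsets $S$ with at most $2^{\cross_F(W)}$ minimum cut computations.
\end{lemma}

\begin{proof}
Describe a complete subset $S$ by where it differs from $W$, setting $x_\rho=|S(\rho)-W(\rho)|$. Since both subsets are complete, $x_\rho=x_{\overline\rho}$. We thus have one $0/1$ variable for each dual pair, and the assignments to these variables correspond exactly to the complete subsets. Now $S(\rho)$ equals $1-x_\rho$ if $\rho\in W$ and $x_\rho$ otherwise. Hence $\ell$ is affine in $x$, and
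\[
|S(\rho)-S(\sigma)|=
\begin{cases}
|x_\rho-x_\sigma| & \text{if $(\sigma,\rho)$ does not cross $W$,}\\
1-|x_\rho-x_\sigma| & \text{if $(\sigma,\rho)$ crosses $W$.}
\end{cases}
\]
Fix the value of $x_\sigma$ for each edge $(\sigma,\rho)\in F$ that crosses $W$. There are at most $2^{\cross_F(W)}$ ways to do so. A term of $\cross_F$ that involves a fixed variable depends on at most one free $0/1$ variable, so it is affine. Every other term has the form $|x_\rho-x_\sigma|$. Fact~\ref{fact:cut} therefore minimizes the objective over the free variables. Do this for each choice of the fixed values and return the best subset found.
\end{proof}

For example, suppose there are three dual pairs, with $\rho_i<\overline{\rho_j}$ whenever $i\ne j$, and take $W=\{\rho_1,\rho_2,\overline{\rho_3}\}$. Writing $x_i$ for $x_{\rho_i}$, we get
\[
\cross_E(S)=2\bigl(1-|x_1-x_2|\bigr)+2|x_1-x_3|+2|x_2-x_3|.
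\]
The first term, which comes from the two edges crossing $W$, is the only obstacle to using Fact~\ref{fact:cut}. It becomes affine as soon as $x_1$ is fixed.

\section{Few Crossing Edges and Optimal Stable Matchings}\label{sec:crossing}

To use Lemma~\ref{lem:key} efficiently, we need a complete subset that few edges cross. The lemma itself supplies one.

\begin{lemma}\label{lem:start}
A complete subset $W$ with $\cross_E(W)\le k$ can be found, without knowing $k$, using at most $m2^{k+1}$ minimum cut computations.
\end{lemma}

\begin{proof}
List the edges of $E$ in any order, and let $E_i$ consist of the first $i$ of them. Let $W_0$ be any complete subset. For $i=1,\dots,m$, apply Lemma~\ref{lem:key} to $E_i$, $\ell=0$ and $W_{i-1}$ to obtain a complete subset $W_i$ that minimizes $\cross_{E_i}$. Some complete subset is crossed by only $k$ edges of the whole of $E$, so $\cross_{E_i}(W_i)\le k$ for every $i\ge0$. Consequently,
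\[
\cross_{E_i}(W_{i-1})\le \cross_{E_{i-1}}(W_{i-1})+1\le k+1,
\]
and step $i$ uses at most $2^{k+1}$ minimum cuts. Return $W=W_m$.
\end{proof}

It remains to enforce closedness, which we do through the choice of $\ell$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute $\mathcal R'(I)$, its Hasse diagram and the weights $w$, and find $W$ by Lemma~\ref{lem:start}. Let $p(S)$ be the number of edges $(\sigma,\rho)\in E$ with $\rho\in S$ and $\sigma\notin S$, so that $S$ is closed exactly when $p(S)=0$. The quantity $|S(\rho)-S(\sigma)|+S(\rho)-S(\sigma)$ equals $2$ on these edges and $0$ on all others. Summing over $E$ gives
\begin{equation}\label{eq:penalty}
2p(S)=\cross_E(S)+u(S),\qquad\text{where}\quad u(S)=\sum_{(\sigma,\rho)\in E}\bigl(S(\rho)-S(\sigma)\bigr).
\end{equation}
Put $M=1+\sum_{\rho\in P}|w(\rho)|$, and apply Lemma~\ref{lem:key} to $E$, the affine function $\ell=u+w/M$, and $W$. By~\eqref{eq:penalty}, we obtain a complete subset $S$ that minimizes
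\[
2p(S)+w(S)/M.
\]
The values of $w/M$ on any two subsets of $P$ differ by less than $1$, and a complete closed subset exists because $I$ is solvable. Hence $p(S)=0$, and $S$ has the least weight among the complete closed subsets. By Lemma~\ref{lem:cost}, the stable matching $\mu_S$ is optimal and can be computed in polynomial time.

Altogether we compute at most $m2^{k+1}+2^k$ minimum cuts, where $m\le|P|^2=O(n^4)$. Each network has size polynomial in $n$, so building it and finding a minimum cut takes $n^{O(1)}$ steps~\cite{EK72}. The total time is $2^kn^{O(1)}$.
\end{proof}

The theorem is now proved. We add two refinements.

\begin{remark}[Halving the exponent]\label{rem:half}
Duality reverses the order of $\mathcal R'(I)$, and no rotation is comparable to its dual \cite[Lemma 4.3.7]{GI89}. So $E$ splits into pairs of distinct edges $(\sigma,\rho)$ and $(\overline\rho,\overline\sigma)$. Every complete subset $S$ satisfies $S(\rho)-S(\sigma)=S(\overline\sigma)-S(\overline\rho)$. Keeping only one edge of each pair therefore halves both $\cross_E(S)$ and $p(S)$. With this smaller edge set, the same proofs give the running time $2^{k/2}n^{O(1)}$.
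\end{remark}

\begin{remark}[Minimum crossing orientations]
Our algorithm does not need a complete closed subset that attains $k$, which Cheng and Rosenbaum find in time $O(15^kk^4m^3)$ \cite[Section 6]{CR26}. If one is wanted and $m\ge1$, use $\ell=\frac{m}{m+1}u$ in the last application of Lemma~\ref{lem:key}. By~\eqref{eq:penalty}, the objective is then a positive multiple of $\cross_E(S)+2m\,p(S)$. This expression equals $\cross_E(S)\le m$ on closed subsets and is at least $2m$ on the others. The minimizer is thus closed and attains $k$. With Remark~\ref{rem:half}, it too is found in time $2^{k/2}n^{O(1)}$.
\end{remark}

\section{Conclusion}

The theorem of Cheng and Rosenbaum follows from $m+1$ applications of one lemma about minimum cuts, once closedness is treated as part of the objective. We end with two questions.

\medskip
\noindent\emph{Smaller bases.} The factor $2^j$ in the algorithm of Guo et al.\ for Edge Bipartization with $j$ deleted edges was lowered to $1.977^j$ by Pilipczuk, Pilipczuk and Wrochna~\cite{PPW16}. Can the factor $2^{k/2}$ in Remark~\ref{rem:half} be improved in a similar way for arbitrary costs?

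\medskip
\noindent\emph{Crossing distance without closedness.} Our analysis is unchanged if $k$ is replaced by the minimum of $\cross_E$ over all complete subsets, which is at most $k$. Which natural restrictions on the preference lists keep this parameter small?

\end{document}
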